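\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
{\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{plain}
\newtheorem{claim}{Claim}

\newcommand{\CDH}{\ensuremath{\mathsf{CDH}}}
\newcommand{\csf}{{}^{\omega}2}
\newcommand{\tree}{{}^{<\omega}2}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\mathord{\restriction}}
\newcommand{\cat}{{}^{\frown}}

\title{Countable dense homogeneous groups without Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved in ZFC that the Cantor group has a countable dense homogeneous subgroup which is a Bernstein set. Countable dense homogeneous Bernstein sets were previously known only under CH or forms of Martin's axiom, and a conjecture of Agostini, Medini and Zdomskyy predicted that none of them is a group. By the same method, every separable metric space is isometric to a closed subset of a connected, locally connected, Baire, countable dense homogeneous group that contains a Cantor set only if the given space does.
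\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, spaces are separable and metrizable, and a Cantor set is any subspace homeomorphic to $\csf$.\vskip6pt

Recall that $X$ is countable dense homogeneous (\CDH{}) if its autohomeomorphisms act transitively on its countable dense subsets. The classical examples are Polish, and in fact every Borel \CDH{} space is Polish \cite{hz}. A large part of the subject, surveyed in \cite{hvm-survey}, asks how much of this completeness survives without definability. A basic test is whether a crowded \CDH{} space has to contain a Cantor set.

For spaces that are meager in themselves the situation is well understood. Such \CDH{} spaces never contain Cantor sets \cite{fz-baire}, and they exist in ZFC \cite{fhm,hhm}, although the existence of a connected one is independent of ZFC \cite{hvm-connected}.

For Baire spaces, all the examples without Cantor sets that we know of use additional axioms. Fitzpatrick and Zhou \cite{fz-dense} obtained \CDH{} Bernstein sets from CH, and Baldwin and Beaudoin \cite{bb} obtained one from a form of Martin's axiom. (A set is Bernstein if both it and its complement meet every Cantor set.) Outside the metrizable class, Hern\'andez-Guti\'errez \cite{hg} used CH to build a crowded compact Hausdorff \CDH{} space without Cantor sets. The non-Polish Baire \CDH{} space constructed in ZFC in \cite{hhm} does contain Cantor sets. Thus the following question remained.

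\begin{ques}\label{mainques}
Is there, in ZFC, a crowded Baire \CDH{} space without Cantor sets? In particular, is there a \CDH{} Bernstein set?
\end{ques}

For topological groups not even a consistent example was known. After trying to turn the example of \cite{bb} into a subgroup of $\csf$, Agostini, Medini and Zdomskyy conjectured that every crowded Baire \CDH{} group contains a Cantor set \cite[Conjecture 4.2]{amz}. They proved this for groups of index two in their completion. Our first theorem answers Question \ref{mainques} and refutes the conjecture. Like all results in this paper, it is proved in ZFC.

\begin{thm}\label{bernstein}
The Cantor group $\csf$ has a \CDH{} subgroup that is a Bernstein set.
\end{thm}

The method gives much more. Countable dense homogeneity places no restriction at all on closed subspaces, even among Baire groups.

\begin{thm}\label{embedding}
For every separable metric space $Z$ there is a dense additive subgroup $X$ of $C[0,1]$ such that
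\begin{itemize}
\item[(a)] $X$ is \CDH{}, Baire, connected and locally connected,
\item[(b)] $Z$ is isometric to a closed subset of $X$, and
\item[(c)] if $Z$ contains no Cantor set, then neither does $X$.
\end{itemize}
If $Z$ is $0$-dimensional, there is also a dense Baire \CDH{} subgroup $X$ of $\csf$ that contains a closed topological copy of $Z$ and satisfies (c).
\end{thm}

Taking $Z=\emptyset$, we get a non-degenerate connected \CDH{} space without Cantor sets. By \cite{hvm-connected}, no ZFC construction of such a space could produce one that is meager in itself.

Our recursion has the same outline as the one in \cite{bb}. There, Martin's axiom is used to choose each new homeomorphism generically. We replace genericity with counting. For each pair of countable dense sets, Lemma \ref{thelemma} provides $\cont$ homeomorphisms $h$ whose displacements $h(x)-x$ are so close to being linearly independent that any one requirement excludes only countably many of them. This is in the spirit of the perfect independent sets of von Neumann and Mycielski (see \cite{myc}).

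After the preliminaries in Section \ref{section-prelim}, we deduce both theorems from Lemma \ref{thelemma} in Section \ref{section-main}. The lemma is proved in Section \ref{section-lemma}. Section \ref{section-groups}, which is independent of the rest, answers questions from \cite{hg} about cofinitary groups. Section \ref{section-final} has some consequences and open problems.

\section{Notation and preliminaries}\label{section-prelim}

A space is crowded if it is non-empty and has no isolated points. For descriptive set theory we refer to \cite{kechris}. Recall that an uncountable analytic set contains $\cont$ pairwise disjoint Cantor sets. Hence it contains a Cantor set that misses any prescribed set of size less than $\cont$.

We work in two Polish abelian groups. The first is the Banach space $\B=C[0,1]$. The second is a copy of the Cantor group with convenient coordinates. Define finite vector spaces $V_n$ over $\mathbb{Z}/2$ by recursion, writing $T_n=\prod_{k<n}V_k$. The space $V_0$ has a single basis vector $o_0$. The space $V_{n+1}$ has a basis consisting of a vector $o_{n+1}$ and the formal symbols
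$$
[w;a],\qquad w\in{}^{n}2\times T_n\times T_n,\quad a\in V_n\sqcup{}^{n}2 .
$$
Let $W_w$ be the span of the symbols with first entry $w$. The product $\K=\prod_nV_n$ is topologically isomorphic to $\csf$. We give it the ultrametric in which distinct $x,y$ have distance $2^{-n}$, where $n$ is least with $x(n)\neq y(n)$. For a triple $(r,x,y)\in\csf\times\K\times\K$ we write $(r,x,y)\re n=(r\re n,x\re n,y\re n)$.

From now on $H$ is one of $\K$ and $\B$. Put $R=\mathbb{Z}/2$ if $H=\K$ and $R=\mathbb{Z}$ if $H=\B$. In both cases, multiplication by a non-zero element of $R$ is injective on $H$.

A subset of $\B$ is \emph{flat} if it lies in a finite-dimensional linear subspace. A subset of $\K$ is \emph{flat} if, for any two distinct points $x,y$ in it, the first non-zero coordinate of $x-y$ is one of the vectors $o_n$. Singletons are flat. If $C$ is flat, $y\in H$ and $k\in R$, then $y+kC$ is flat.

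\begin{lemma}\label{flat}
If $X\subset H$ meets every flat Cantor set, then $X$ is dense and Baire. If moreover $H=\B$, then $X$ is connected and locally connected.
\end{lemma}
\begin{proof}
For the first assertion, let $U\subset H$ be non-empty and open, and let $G=\bigcap_nG_n$ with each $G_n$ dense and open in $H$. It is enough to find a flat Cantor set in $U\cap G$. If $H=\B$, the Kuratowski--Ulam theorem gives a line that meets $U\cap G$ in an uncountable $G_\delta$ set. If $H=\K$, choose finite sequences $s_\sigma$, for $\sigma\in\tree$, as follows. The cylinder of $s_\emptyset$ lies in $U$. For $i\in2$, the sequence $s_{\sigma\cat i}$ extends $s_\sigma\cat(i\,o_{|s_\sigma|})$ and its cylinder lies in $G_{|\sigma|}$. The resulting Cantor set is flat.

For the second assertion we show that $X\cap U$ is connected whenever $U\subset\B$ is open and convex. Otherwise $X\cap U$ is covered by two disjoint open sets $U_0,U_1\subset U$, both non-empty. Let $\Pi$ be a $2$-dimensional affine plane meeting both. The set $(\Pi\cap U)\setminus(U_0\cup U_1)$ separates the convex open planar set $\Pi\cap U$, so it is uncountable. Being Borel, it contains a Cantor set. This Cantor set is flat and misses $X$, a contradiction.
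\end{proof}

The next lemma is classical. In particular, it says that every separable metric space embeds isometrically in $\B$.

\begin{lemma}\label{free}
Let $M$ be a separable metric space and $m_0\in M$. There is an isometric embedding $\delta:M\to\B$ with the following property: for every $1$-Lipschitz $f:M\to\mathbb{R}$ there is $\ell\in\B^*$ with $\|\ell\|\leq1$ and $\ell(\delta(u))=f(u)-f(m_0)$ for all $u\in M$.
\end{lemma}
\begin{proof}
The Arens--Eells space over $(M,m_0)$ is a separable Banach space with this property \cite{ae,weaver}. Embed it linearly and isometrically in $\B$ by the Banach--Mazur theorem, and extend functionals by the Hahn--Banach theorem.
\end{proof}

\section{Proof of Theorems \ref{bernstein} and \ref{embedding}}\label{section-main}

Here is an outline of the argument. The group $X$ is built in $\cont$ steps. At each step we have some points that must belong to $X$, some that must not, and some homeomorphisms under which $X$ must be invariant. When we add a homeomorphism $h$, the only new generators we need are displacements $h(x)-x$. So a forbidden point can enter the group only through a linear relation among displacements. We shall arrange that there are too few such relations to involve all the candidates for $h$.

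Fix a list $\{(D_\alpha,E_\alpha):\alpha<\cont\}$ of all pairs of countable dense subsets of $H$, in which each pair appears cofinally often. Suppose we are given a set $P\subset H$ and homeomorphisms $h_{\alpha,t}$ of $H$, for $\alpha<\cont$ and $t\in\csf$. We use the following terms.
\begin{itemize}
\item An \emph{edge} is a triple $p=(\alpha,t,x)$ with $x\in H\setminus D_\alpha$. Its \emph{index} is $\alpha$, its \emph{ends} are $x$ and $h_{\alpha,t}(x)$, and its \emph{value} is $F(p)=h_{\alpha,t}(x)-x$.
\item An \emph{atom} is an edge or a point of $P$. For $p\in P$ we put $F(p)=p$.
\item A \emph{combination} is an element of the free $R$-module over the atoms. It can be written as $\xi=\sum_{j<m}c_jp_j$ with distinct atoms $p_j$ and non-zero $c_j\in R$. We say that these $p_j$ \emph{occur} in $\xi$. The value of $\xi$ is $F(\xi)=\sum_{j<m}c_jF(p_j)$.
\end{itemize}

\begin{lemma}\label{thelemma}
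There are a closed set $P\subset H$, homeomorphic to $H$ and isometric to it if $H=\B$, and homeomorphisms $h_{\alpha,t}$ of $H$, such that the following hold.
\begin{itemize}
\item[(a)] $h_{\alpha,t}[D_\alpha]=E_\alpha$ for all $\alpha<\cont$ and $t\in\csf$.
\item[(b)] No non-zero combination of points of $P$ has value $0$.
\item[(c)] Let $I\subset\cont$ be finite and let $C\subset H$ be flat. Among the combinations whose edges all have index in $I$, only countably many have value in $C$.
\item[(d)] If $H=\K$, each map $x\mapsto h_{\alpha,t}(x)-x$ is $\frac12$-Lipschitz.
\end{itemize}
\end{lemma}

We postpone the proof to Section \ref{section-lemma}. For the rest of this section, fix such $P$ and $h_{\alpha,t}$. Also fix disjoint sets $Z,L\subset P$. Our group will contain $Z$ and miss $L$.

Let $\theta$ be a partial function from $\cont$ to $\csf$. The \emph{$\theta$-maps} are the homeomorphisms $h_{\alpha,\theta(\alpha)}$, for $\alpha\in\operatorname{dom}\theta$, and their inverses. The \emph{$\theta$-edges} are the edges $(\alpha,\theta(\alpha),x)$. A \emph{$\theta$-combination} is one in which only $\theta$-edges and points of $P$ occur.

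For $S\subset H$, let $S^\theta_{-1}=\emptyset$ and let $S^\theta_0$ be the subgroup generated by $S$. For $n\geq0$, let $S^\theta_{n+1}$ be the subgroup generated by $S^\theta_n$ and its images under the $\theta$-maps. Then $S^\theta=\bigcup_nS^\theta_n$ is the smallest subgroup that contains $S$ and is invariant under the $\theta$-maps.

\begin{lemma}\label{representation}
Let $A$ be a subgroup that contains $D_\alpha\cup E_\alpha$ for every $\alpha\in\operatorname{dom}\theta$. Let $Q\subset P$ and $S=A\cup Q$. Every element of $S^\theta_n$ has the form $a+F(\xi)$, where $a\in A$ and each atom occurring in $\xi$ is either a point of $Q$ or a $\theta$-edge with an end in $S^\theta_{n-1}$.
\end{lemma}
\begin{proof}
The elements of this form are a subgroup, which contains $S$ and increases with $n$. Let $x\in S^\theta_{n-1}$ and let $g$ be a $\theta$-map. By Lemma \ref{thelemma}(a), either $g(x)-x\in A$, or $g(x)-x=\pm F(p)$ for a $\theta$-edge $p$ with $x$ as an end. The result follows by induction on $n$.
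\end{proof}

A \emph{condition} is a triple $(A,B,\theta)$ such that
\begin{itemize}
\item[(1)] $\theta$ is a partial function from $\cont$ to $\csf$ and $B\subset H$,
\item[(2)] $A$ is a subgroup of $H$ containing $D_\alpha\cup E_\alpha$ for all $\alpha\in\operatorname{dom}\theta$, and
\item[(3)] the group $(A\cup Z)^\theta$, called the \emph{hull} of the condition, misses $B\cup L$.
\end{itemize}
Its \emph{size} is $|A|+|B|+|\theta|+\omega$. Note that $Z$ and $L$ do not count towards the size. Conditions are extended by coordinatewise inclusion. The union of a chain of conditions is a condition, and its hull is the union of the hulls.

Call a subgroup $N\subset H$ \emph{$\theta$-closed} if, for every $\theta$-combination $\xi$ with $F(\xi)\in N$, the group $N$ contains all points of $P$ that occur in $\xi$ and both ends of all edges that occur in $\xi$. If $(A,B,\theta)$ has size $\kappa$, then $A\cup B$ is contained in a $\theta$-closed subgroup of cardinality at most $\kappa$. To see this, apply Lemma \ref{thelemma}(c) to singletons and close off in $\omega$ steps.

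\begin{lemma}\label{criterion}
Let $(A,B,\theta)$ be a condition and let $N\supset A\cup B$ be $\theta$-closed. Let $A'\supset A$ and $\theta'\supset\theta$ be such that $(A',B,\theta')$ satisfies (1) and (2), and put $X'=(A'\cup Z)^{\theta'}$. Assume the following.
\begin{itemize}
\item[$(\ast)$] Let $a\in A'$ and let $\xi$ be a $\theta'$-combination in which only points of $Z\cup L$ and edges with both ends in $X'$ occur. If $a+F(\xi)\in N$, then $a\in A$ and $\xi$ is a $\theta$-combination.
\end{itemize}
Then $(A',B,\theta')$ is a condition.
\end{lemma}
\begin{proof}
Let $X=(A\cup Z)^\theta$ and $X'_n=(A'\cup Z)^{\theta'}_n$. We show by induction on $n\geq-1$ that $X'_n\cap N\subset X$. Let $y\in X'_n\cap N$ and write $y=a+F(\xi)$ as in Lemma \ref{representation}. By $(\ast)$, $a\in A$ and $\xi$ is a $\theta$-combination. Since $F(\xi)=y-a\in N$, each edge of $\xi$ has both ends in $N$. One of these ends is in $X'_{n-1}$, so it is in $X$. As the edge is a $\theta$-edge, the other end is in $X$ too. The remaining atoms of $\xi$ are points of $Z$. Hence $y\in X$.

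Thus $X'\cap N\subset X$, and in particular $X'$ misses $B$. Suppose that $y\in X'\cap L$, and write $y=a+F(\xi)$ as before. The atom $y$ does not occur in $\xi$, because $y\notin Z$. So it occurs in the combination $\xi-y$, and $a+F(\xi-y)=0$. By $(\ast)$, $\xi-y$ is a $\theta$-combination with value $-a\in A$. Therefore $y\in N$. But then $y\in X\cap L$, which is impossible.
\end{proof}

A hull may have cardinality $\cont$ even when the condition is small. So we need an argument to see that it omits a point of any given Cantor set.

\begin{lemma}\label{nocantor}
If $Z$ contains no Cantor set, then neither does the hull of any condition of size less than $\cont$.
\end{lemma}
\begin{proof}
Let $(A,B,\theta)$ have size $\kappa<\cont$ and hull $X$. Let $N\supset A$ be $\theta$-closed with $|N|\leq\kappa$, and put $Y_n=(A\cup P)^\theta_n$. By induction, each $Y_n$ is the union of a family $\mathcal{Y}_n$ of at most $\kappa$ analytic sets. Suppose that $X$ contains a Cantor set. Since $X\subset\bigcup_nY_n$, this Cantor set has uncountable intersection with a member of some $\mathcal{Y}_n$. So there is a least $n$ such that $X\cap Y_n$ contains a Cantor set $C$.

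We sort the relevant atoms into at most $\kappa$ \emph{batches}, and give each atom in a batch a \emph{parameter} in $H$. One batch is $P$, where each point is its own parameter. For $\alpha\in\operatorname{dom}\theta$ and $Y\in\mathcal{Y}_{n-1}$, the $\theta$-edges of index $\alpha$ with first end in $Y$ form a batch, and so do those with second end in $Y$. In these batches the parameter is the specified end. In every batch the parameter determines the atom, the parameters form an analytic set, and $F$ is a continuous function of the parameter.

Apply Lemma \ref{representation} with $Q=P$ to each point of $C$. Since $\kappa<\cont$, there are $a\in A$, non-zero $c_0,\dots,c_{m-1}\in R$ and batches $S_0,\dots,S_{m-1}$ such that
$$
\Sigma=\Big\{(p_i)_{i<m}\in\prod_{i<m}S_i:\text{the }p_i\text{ are distinct and }a+\sum_{i<m}c_iF(p_i)\in C\Big\}
$$
is uncountable. In terms of parameters, $\Sigma$ is analytic. So for some $j<m$, the parameters of the $j$th coordinates of members of $\Sigma$ form an uncountable analytic set. This set contains a Cantor set $C'$ that misses $N$.

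Let $(p_i)_{i<m}\in\Sigma$ be such that the parameter of $p_j$ is in $C'$. The point $a+\sum_ic_iF(p_i)$ belongs to $X$. By Lemma \ref{representation} with $Q=Z$, it equals $a'+F(\xi)$, where $a'\in A$ and only points of $Z$ and $\theta$-edges with both ends in $X$ occur in $\xi$. The $\theta$-combination $\sum_ic_ip_i-\xi$ has value $a'-a\in N$. As $N$ is $\theta$-closed and misses $C'$, the atom $p_j$ does not occur in this combination. Hence $p_j$ occurs in $\xi$.

It follows that $C'\subset Z$ if $S_j=P$, and $C'\subset X\cap Y_{n-1}$ otherwise. The first case contradicts the hypothesis and the second contradicts the minimality of $n$.
\end{proof}

The next lemma contains all the successor steps of the recursion.

\begin{lemma}\label{steps}
Let $(A,B,\theta)$ be a condition of size $\kappa<\cont$, let $\alpha<\cont$ and let $C\subset H$ be a Cantor set. Each of the following can be achieved by an extension $(A',B',\theta')$ of size $\kappa$:
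\begin{itemize}
\item[(i)] $\alpha\in\operatorname{dom}\theta'$, provided that $D_\alpha\cup E_\alpha$ lies in the hull of $(A,B,\theta)$;
\item[(ii)] $A'\cap C\neq\emptyset$, provided that $C$ is flat;
\item[(iii)] $A'\cap C\neq\emptyset$, provided that $H=\K$ and $Z=L=\emptyset$;
\item[(iv)] $B'\cap C\neq\emptyset$, provided that $Z$ contains no Cantor set.
\end{itemize}
\end{lemma}
\begin{proof}
Part (iv) follows from Lemma \ref{nocantor}. In part (i) we may assume that $\alpha\notin\operatorname{dom}\theta$ and that $D_\alpha\cup E_\alpha\subset A$, since adjoining these sets to $A$ does not change the hull. Fix a $\theta$-closed $N\supset A\cup B$ with $|N|\leq\kappa$. In each of (i)--(iii) we keep $B$ and verify $(\ast)$.

(i) Consider the combinations with value in $N$ whose edges have indices in $\operatorname{dom}\theta\cup\{\alpha\}$. By Lemma \ref{thelemma}(c) there are at most $\kappa$ of them. Choose $t\in\csf$ such that no edge of the form $(\alpha,t,x)$ occurs in any of them. Then $(\ast)$ holds for $A'=A$ and $\theta'=\theta\cup\{(\alpha,t)\}$.

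(ii) For $y\in N$ and $k\in R\setminus\{0\}$, the set $y-kC$ is flat. By Lemma \ref{thelemma}(c), at most $\kappa$ many $\theta$-combinations have value in one of these sets. So at most $\kappa$ points $z\in C$ satisfy $kz+F(\xi)\in N$ for some $k\neq0$ and some $\theta$-combination $\xi$. Choose any other $z\in C$. Then $(\ast)$ holds for $A'=A+Rz$ and $\theta'=\theta$.

(iii) For $\beta\in\operatorname{dom}\theta$ let $\varphi_\beta(x)=h_{\beta,\theta(\beta)}(x)-x$. These maps are $\frac12$-Lipschitz, so by the ultrametric inequality the $\theta$-maps are isometries. Let $\mathcal{F}$ be the smallest family of maps $\K\to\K$ that contains the identity and the constants from $A$, and is closed under addition and under composition on the left with $\theta$-maps. Then $|\mathcal{F}|\leq\kappa$, every member of $\mathcal{F}$ is $1$-Lipschitz, and $(A+Rz)^\theta=\{f(z):f\in\mathcal{F}\}$ for all $z\in\K$. Each of the maps
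$$
z\mapsto y+\sum_{j<m}\varphi_{\beta_j}(f_j(z))\qquad(y\in N,\ m<\omega,\ \beta_j\in\operatorname{dom}\theta,\ f_j\in\mathcal{F})
$$
is $\frac12$-Lipschitz, so it has at most one fixed point. Choose $z\in C$ that is fixed by none of them, and let $A'=A+Rz$ and $\theta'=\theta$.

Let $a$ and $\xi$ be as in $(\ast)$, with $a+F(\xi)\in N$. Only edges with ends in $(A')^\theta$ occur in $\xi$, so $F(\xi)$ has the form $\sum_j\varphi_{\beta_j}(f_j(z))$. If $a\in A+z$, then $z=y+F(\xi)$ for some $y\in N$, contrary to the choice of $z$. Thus $a\in A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{bernstein} and \ref{embedding}]
List the Cantor sets of $H$ as $\{C_\alpha:\alpha<\cont\}$. We build an increasing chain of conditions indexed by $\alpha\leq\cont$, with the $\alpha$th one of size at most $|\alpha|+\omega$. Start with $(\{0\},\emptyset,\emptyset)$, which is a condition by Lemma \ref{thelemma}(b). Take unions at limit stages. To pass from $\alpha$ to $\alpha+1$, apply in turn those parts of Lemma \ref{steps} whose provisos hold for $\alpha$ and $C=C_\alpha$.

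Let $X$ be the hull of the last condition. It is a subgroup that contains $Z$, misses $L$ and meets every flat Cantor set. By Lemma \ref{flat}, $X$ is dense and Baire, and it is connected and locally connected if $H=\B$. If $Z$ contains no Cantor set, then neither does $X$, by (iv).

Let $D$ and $E$ be countable dense subsets of $X$. They are dense in $H$. Since $\cont$ has uncountable cofinality, they lie in the hull at some stage $\beta<\cont$. Pick $\alpha\geq\beta$ with $(D_\alpha,E_\alpha)=(D,E)$. By (i), there is $t$ such that $h_{\alpha,t}[X]=X$. As $h_{\alpha,t}[D]=E$, the space $X$ is \CDH{}.

For Theorem \ref{bernstein}, take $H=\K$ and $Z=L=\emptyset$. Then $X$ is a Bernstein set by (iii) and (iv). For Theorem \ref{embedding}, take $H=\B$, place $Z$ isometrically in $P$ and let $L=P\setminus Z$. Then $Z=X\cap P$ is closed in $X$. If $Z$ is $0$-dimensional, do the same with $H=\K$ and a topological embedding of $Z$ in $P$.
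\end{proof}

\section{Proof of Lemma \ref{thelemma}}\label{section-lemma}

Say that two atoms have the same \emph{type} if both are points of $P$, or both are edges with the same index. The two groups need different constructions, but the idea is the same. Each atom $p$ will have its own \emph{tag} $\gamma(p)$. When $p$ moves slightly within its type, $F(p)$ will move in a direction reserved for tags near $\gamma(p)$. Small motions of distinct atoms then cannot cancel each other.

\subsection*{The Cantor group}
Choose distinct points $r_*$ and $r_\alpha$, for $\alpha<\cont$, in $\csf$. Define $\iota:\K\to\K$ by
$$
\iota(x)(0)=0,\qquad\iota(x)(n+1)=[(r_*,x,x)\re n;\,x(n)].
$$
This is a continuous injection. Let $P=\iota[\K]$. If $x_0,\dots,x_{m-1}$ are distinct, then for large $n$ the vectors $\iota(x_j)(n+1)$ are distinct basis vectors. This proves (b).

Fix $\alpha$ and $t$. Write $r=r_\alpha$, and take injective enumerations $D=D_\alpha=\{d_i:i<\omega\}$ and $E=E_\alpha=\{e_j:j<\omega\}$. We will choose vectors $b_t(s)\in V_{n+1}$ for $s\in T_n$. Then $h=h_{\alpha,t}$ is defined by $h(x)=y$, where
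\begin{equation}\label{formula}
y(0)=x(0),\qquad y(n+1)=x(n+1)+[(r,x,y)\re n;\,x(n)]+b_t(x\re n).
\end{equation}
Whatever $b_t$ is, $y(n)-x(n)$ depends only on $x\re n$. Thus $h$ is a bijective isometry and (d) holds. Notice also that $h(x)\re(n+1)$ is determined by $x\re(n+1)$ and the vectors $b_t(x\re k)$ for $k<n$.

We define $b_t(s)$ by recursion on the length of $s$. At the same time we give each node $s\in T_n$ a \emph{status}. It is either \emph{free}, or \emph{bound} to a pair $(d,e)\in D\times E$ such that
\begin{equation}\label{candidate}
d\re n=s\quad\text{and}\quad h(d)\re(n+1)=e\re(n+1).
\end{equation}
Condition \eqref{candidate} involves $b_t$ only at proper initial segments of $s$, and by density some pair satisfies it. The empty node is free. Suppose that $s\in T_n$ has received its status. Let $w=(r,x,h(x))\re n$, where $x$ is any point extending $s$.
\begin{itemize}
\item If $s$ is free, put $b_t(s)=[w;t\re n]$. Bind each immediate successor of $s$ to the pair $(d_i,e_j)$ that satisfies \eqref{candidate} for that successor and has $(\min\{i,j\},i,j)$ lexicographically least.
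\item If $s$ is bound to $(d,e)$, put $b_t(s)=e(n+1)-d(n+1)-[w;d(n)]$, so that $h(d)(n+1)=e(n+1)$. Bind $d\re(n+1)$ to $(d,e)$, and declare the other immediate successors of $s$ free.
\end{itemize}
If a node is bound to $(d,e)$, then so are all longer initial segments of $d$, and hence $h(d)=e$. Property (a) is a consequence of the following claim.

\begin{claim}\label{dichotomy}
If $x$ has only finitely many free initial segments, then $x\in D$ and $h(x)\in E$. Otherwise $x\notin D$ and $h(x)\notin E$.
\end{claim}
\begin{proof}
In the first case, the segment after the last free one is bound to some pair $(d,e)$. If $x$ ever left $d$, it would pass through another free node. So $x=d$ and $h(x)=e$.

In the second case, let $x\re n_0,x\re n_1,\dots$ be the free segments in increasing order, and let $x\re(n_k+1)$ be bound to $(d_{i_k},e_{j_k})$. The point $d_{i_k}$ extends $x\re(n_k+1)$ but not the free node $x\re n_{k+1}$. So the points $d_{i_k}$ are distinct, and so are their images $e_{j_k}$. Therefore $\min\{i_k,j_k\}\to\infty$.

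If $x=d_i$, then for every $k$ some pair with first entry $d_i$ satisfies \eqref{candidate} for the node $x\re(n_k+1)$. Hence $\min\{i_k,j_k\}\leq i$ for all $k$. If $h(x)=e_j$, then $(d,e_j)$ satisfies \eqref{candidate} for that node whenever $d\in D$ extends $x\re(n_k+2)$. Hence $\min\{i_k,j_k\}\leq j$ for all $k$. Both are impossible.
\end{proof}

Define the tags by $\gamma(\alpha,t,x)=(r_\alpha,x,h_{\alpha,t}(x))$ and $\gamma(\iota(x))=(r_*,x,x)$.

\begin{claim}\label{direction}
Let $p$ and $q$ be distinct atoms of the same type. Then $F(p)\neq F(q)$. The first non-zero coordinate of $F(p)-F(q)$ is at some place $n+1$, and it belongs to $W_{\gamma(p)\re n}$.
\end{claim}
\begin{proof}
For points of $P$ this is clear from the definition of $\iota$. Let $p=(\alpha,t,x)$ and $q=(\alpha,t',x')$, and consider the following statement.
\begin{quote}
$(\dagger)_n$ We have $x\re n=x'\re n$, this node has the same status for $t$ and for $t'$, and $b_t(x\re k)=b_{t'}(x\re k)$ for all $k<n$.
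\end{quote}
Clearly $(\dagger)_0$ holds. Assume $(\dagger)_n$. By \eqref{formula}, $F(p)$ and $F(q)$ agree at all places up to and including $n$. Moreover $\gamma(p)\re n=\gamma(q)\re n$; call this triple $w$. At place $n+1$, the difference $F(p)-F(q)$ is
$$
\big([w;x(n)]-[w;x'(n)]\big)+\big(b_t(x\re n)-b_{t'}(x\re n)\big).
$$
The second summand is $0$ if $x\re n$ is bound, and $[w;t\re n]-[w;t'\re n]$ if it is free. So the displayed vector lies in $W_w$, and we are done if it is non-zero.

If it is zero, then both summands vanish, because they use disjoint sets of basis vectors. So $x(n)=x'(n)$ and $b_t(x\re n)=b_{t'}(x\re n)$. The status of $x\re(n+1)$ is determined by the status of $x\re n$ and the vectors $b_t(x\re k)$ for $k\leq n$. Hence $(\dagger)_{n+1}$ holds.

If this happened for every $n$, we would have $x=x'$, and $t\re n=t'\re n$ whenever $x\re n$ is free. Since $x\notin D_\alpha$, Claim \ref{dichotomy} would give $t=t'$, contrary to $p\neq q$.
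\end{proof}

Atoms with equal tags have the same type and the same value. So by Claim \ref{direction}, distinct atoms have distinct tags.

To prove (c), write each combination under consideration as $p_0+\dots+p_{m-1}$, and choose $k$ such that the triples $\gamma(p_j)\re k$ are distinct. Record $m$, $k$, the types of the $p_j$ and the sequences $F(p_j)\re(k+1)$. Since $I$ is finite, there are only countably many possible records. It is enough to show that two different combinations $\sum_jp_j$ and $\sum_jq_j$ with the same record cannot both have value in $C$.

We have $p_j\neq q_j$ for some $j$. By Claim \ref{direction} there is a least place $n+1$ at which some $F(p_j)-F(q_j)$ is non-zero. Here $n\geq k$. For every $j$, the coordinate of $F(p_j)-F(q_j)$ at this place belongs to $W_{\gamma(p_j)\re n}$. These subspaces are spanned by pairwise disjoint sets of basis vectors, none of which contains $o_{n+1}$. So the first non-zero coordinate of $\sum_jF(p_j)-\sum_jF(q_j)$ is at place $n+1$ and differs from $o_{n+1}$. As $C$ is flat, this completes the proof for $H=\K$.

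\subsection*{The Banach space}
Let $M=[0,1]\times\B\times\ell_1(\tree)$, with the sum $\varrho$ of the three metrics. Let $\mathbf{e}_\sigma$, for $\sigma\in\tree$, be the unit vectors of $\ell_1(\tree)$. Take $\delta:M\to\B$ from Lemma \ref{free} with $m_0=(1,0,0)$, and put
$$
P=\{\delta(0,x,0):x\in\B\}.
$$
This set is isometric to $\B$, and hence closed. Let $u_1,\dots,u_m$ be distinct points of $M\setminus\{m_0\}$. The distance to $\{m_0,u_2,\dots,u_m\}$ gives a functional that vanishes at $\delta(u_2),\dots,\delta(u_m)$ but not at $\delta(u_1)$. So $P$ is linearly independent, which proves (b).

Choose distinct $r_\alpha\in(0,1)$ for $\alpha<\cont$. Fix $\alpha$, write $D=D_\alpha$ and $E=E_\alpha$, and enumerate both sets in type $\omega$. We carry out a back-and-forth construction along all branches of $\tree$ at once. For $\tau\in\tree$ we define a finite set $\Delta_\tau\subset D$, increasing with $\tau$. For each non-empty $\sigma=\tau\cat i$ we define a vector $v_\sigma\in\B$ with $\|v_\sigma\|\leq\frac14$, and we put
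$$
\lambda_\sigma(x)=2^{-|\sigma|-3}\min\{1,\operatorname{dist}(x,\Delta_\tau)\},
$$
where the distance to the empty set is infinite. For a finite or infinite binary sequence $\tau$, set
$$
\gamma_\tau(x)=\Big(r_\alpha,\ \frac x4,\sum_{\emptyset\neq\sigma\subseteq\tau}\lambda_\sigma(x)\mathbf{e}_\sigma\Big),\qquad
h_\tau(x)=x+\delta(\gamma_\tau(x))+\sum_{\emptyset\neq\sigma\subseteq\tau}\lambda_\sigma(x)v_\sigma .
$$
Whatever choices are made, the map $x\mapsto h_\tau(x)-x$ has Lipschitz constant at most $\frac14+\frac18+\frac1{32}<1$. So $h_\tau$ is a homeomorphism of $\B$ onto itself.

We arrange that $h_\tau[\Delta_\tau]\subset E$ for finite $\tau$. Start with $\Delta_\emptyset=\emptyset$. Suppose that $\tau$ has been treated, and let $\sigma=\tau\cat i$. The function $\lambda_\sigma$ is already determined, and $h_\sigma=g+\lambda_\sigma v_\sigma$, where $g$ is the homeomorphism obtained by taking $v_\sigma=0$. Since $\lambda_\sigma$ vanishes exactly on $\Delta_\tau$, both $g$ and $h_\sigma$ agree with $h_\tau$ on that set.
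\begin{itemize}
\item If $|\tau|$ is even, let $d$ be the first point of $D\setminus\Delta_\tau$. As $\lambda_\sigma(d)>0$ and $E$ is dense, we can choose $v_\sigma$ with $h_\sigma(d)\in E$.
\item If $|\tau|$ is odd, let $e$ be the first point of $E\setminus h_\tau[\Delta_\tau]$. Then $\lambda_\sigma(g^{-1}(e))>0$. For $d\in D$ close enough to $g^{-1}(e)$, the vector $v_\sigma=(e-g(d))/\lambda_\sigma(d)$ has norm at most $\frac14$. With this choice $h_\sigma(d)=e$.
\end{itemize}
In both cases put $\Delta_\sigma=\Delta_\tau\cup\{d\}$. For $t\in\csf$ let $h_{\alpha,t}=h_t$. It agrees with $h_\tau$ on $\Delta_\tau$ for each finite $\tau\subset t$, so (a) holds.

The tag of an edge $(\alpha,t,x)$ is the point $\gamma_t(x)\in M$ from the construction for $\alpha$. The tag of $\delta(0,x,0)$ is $(0,x,0)$. If $x\notin D_\alpha$, the support of the last coordinate of $\gamma_t(x)$ consists of all non-empty initial segments of $t$. Hence distinct atoms have distinct tags. Write $F(p)=\delta(\gamma(p))+\psi(p)$. The map $\psi$ vanishes on $P$. On edges of index $\alpha$, it is obtained by applying the linear operator $\mathbf{e}_\sigma\mapsto v_\sigma$ (with $v_\emptyset=0$) to the last coordinate of the tag. Therefore
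\begin{equation}\label{error}
\|\psi(p)-\psi(q)\|\leq\tfrac14\,\varrho(\gamma(p),\gamma(q))\quad\text{for atoms }p,q\text{ of the same type.}
\end{equation}

Suppose that (c) fails, and let $V\supset C$ be a finite-dimensional linear subspace. There are uncountably many combinations with value in $V$ that have the same length $m\geq1$, the same coefficients $c_j$ and the same types of atoms. Since $M^m$ is separable, among them we can find one combination $\sum_jc_jp_j$ and a sequence of other combinations $\sum_jc_jq^n_j$ such that the numbers
$$
s^n_j=\varrho(\gamma(p_j),\gamma(q^n_j))
$$
tend to $0$ as $n\to\infty$. Put $s^n=\sum_j|c_j|s^n_j>0$ and
$$
u_n=\frac1{s^n}\sum_jc_j\big(F(p_j)-F(q^n_j)\big),\qquad
w_n=\frac1{s^n}\sum_jc_j\big(\delta(\gamma(p_j))-\delta(\gamma(q^n_j))\big).
$$
Then $u_n\in V$ and $\|w_n\|\leq1$. By \eqref{error}, $\|u_n-w_n\|\leq\frac14$. Define $f_n:M\to\mathbb{R}$ by
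$$
f_n(z)=\sum_j\operatorname{sgn}(c_j)\max\{0,\ s^n_j-\varrho(z,\gamma(p_j))\}.
$$
The summands are $1$-Lipschitz. They are supported on balls with distinct fixed centers, and their heights and radii tend to $0$. So for large $n$ the function $f_n$ is $1$-Lipschitz, with $f_n(\gamma(p_j))=\operatorname{sgn}(c_j)s^n_j$ and $f_n(\gamma(q^n_j))=0$ for all $j$.

Let $\ell_n$ be the functional that Lemma \ref{free} assigns to $f_n$. Then $\ell_n(w_n)=1$. On the other hand $f_n\to0$ uniformly, so $\ell_n(w_k)\to0$ for each fixed $k$. Hence, for every $k$,
$$
\liminf_{n\to\infty}\|u_n-u_k\|\geq\liminf_{n\to\infty}\ell_n(w_n-w_k)-\tfrac12=\tfrac12 .
$$
Thus $(u_n)$ is a bounded sequence in the finite-dimensional space $V$ with no Cauchy subsequence. This contradiction proves (c) and finishes the proof of Lemma \ref{thelemma}.\qed

\section{Cofinitary groups}\label{section-groups}

Following \cite{hg}, a group $\G$ of autohomeomorphisms of $X$ is \emph{cofinitary} if each element other than the identity has finitely many fixed points. The space $X$ is \emph{\CDH{} with respect to $\G$} if $\G$ is transitive on its countable dense subsets. In \cite[Section 5]{hg} it is shown from Martin's axiom that the Cantor set is \CDH{} with respect to a cofinitary group. It is asked there whether this holds in ZFC, whether it holds for the irrationals, and whether fixed points can be avoided altogether. The first two questions are answered by running Franklin's interpolation argument \cite{franklin} over a non-Archimedean field.

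\begin{thm}
The Cantor set and the space of irrationals are \CDH{} with respect to cofinitary groups.
\end{thm}
\begin{proof}
Let $O=k[[\varpi]]$ be the ring of formal power series over $k=\mathbb{Z}/2$ or $k=\mathbb{Q}$, with the $\varpi$-adic absolute value. It is homeomorphic to the Cantor set or to the irrationals, respectively. Let $\mathcal{A}$ be the ring of series $f(x)=\sum_na_nx^n$ with $a_n\in O$ and $a_n\to0$. It is complete in the norm $\max_n|a_n|$, it is closed under composition, and $\|f\circ g-f\circ g'\|\leq\|g-g'\|$. By Strassmann's theorem \cite[Chapter 4]{cassels}, a non-zero element of $\mathcal{A}$ has finitely many zeros in $O$.

Let $\G$ consist of the maps $x\mapsto x+\varpi f(x)$ with $f\in\mathcal{A}$. It is closed under composition. Given $f$, the contraction $g\mapsto-f\circ(x+\varpi g)$ has a fixed point $g\in\mathcal{A}$, and then $x+\varpi g$ is a right inverse of $x+\varpi f$. So $\G$ is a group of homeomorphisms of $O$. It is cofinitary by Strassmann's theorem.

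Let $D,E\subset O$ be countable dense sets, enumerated in type $\omega$. We define polynomials $h_n\in\G$ and finite sets $\Delta_n\subset D$ with $h_n[\Delta_n]\subset E$, starting from $h_0=x$ and $\Delta_0=\emptyset$. Let $q(x)=\prod_{a\in\Delta_n}(x-a)$. We take $h_{n+1}=h_n+cq$ and $\Delta_{n+1}=\Delta_n\cup\{d\}$, where $c\in\varpi^{n+1}O$ and $d\in D$ are chosen as follows.

If $n$ is even, let $d$ be the first point of $D\setminus\Delta_n$. The open set $h_n(d)+q(d)\varpi^{n+1}O$ meets $E$, and we choose $c$ with $h_{n+1}(d)\in E$. If $n$ is odd, let $e$ be the first point of $E\setminus h_n[\Delta_n]$. Then $q(h_n^{-1}(e))\neq0$. Choose $d\in D$ so close to $h_n^{-1}(e)$ that $c=(e-h_n(d))/q(d)$ lies in $\varpi^{n+1}O$; then $h_{n+1}(d)=e$. The polynomials $h_n$ converge in $\mathcal{A}$ to an element of $\G$ that maps $D$ onto $E$.
\end{proof}

Fixed points, however, cannot be avoided in any crowded space.

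\begin{propo}
If a crowded space is \CDH{} with respect to $\G$, then some element of $\G$ other than the identity has a fixed point.
\end{propo}
\begin{proof}
Otherwise, for any points $x,y$ there is at most one $g\in\G$ with $g(x)=y$. Closing off in $\omega$ steps, we find a countable dense set $D$ such that $g[D]=D$ whenever $g\in\G$ and $g[D]$ meets $D$. For $x\in D$, the set $D\setminus\{x\}$ is dense, but no element of $\G$ maps $D$ onto it.
\end{proof}

\section{Final remarks}\label{section-final}

Different choices of $Z$ in Theorem \ref{embedding} give further examples. Recall that a space is completely Baire if all of its closed subspaces are Baire.

\begin{coro}
\leavevmode
\begin{itemize}
\item[(a)] There is a Baire \CDH{} group that is not completely Baire.
\item[(b)] There are $2^{\cont}$ pairwise non-homeomorphic Baire \CDH{} groups without Cantor sets.
\item[(c)] Every non-empty $0$-dimensional space is a retract of a \CDH{} subgroup of $\csf$.
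\end{itemize}
The groups in (a) and (b) can be taken to be either $0$-dimensional, or connected and locally connected.
\end{coro}
\begin{proof}
For (a), let $Z=\mathbb{Q}$. For (b), let $Z$ range over the $2^{\cont}$ subsets of a Bernstein subset of $\csf$. A space has at most $\cont$ closed subsets, and each of them has at most $\cont$ continuous maps into $\csf$. So one homeomorphism type of $X$ serves at most $\cont$ sets $Z$. For (c), recall that every non-empty closed subset of a $0$-dimensional space is a retract of it \cite[7.3]{kechris}.
\end{proof}

A homogeneous \CDH{} space that contains a Cantor set is Baire \cite{dkm}. Theorem \ref{bernstein} shows that the converse fails even for crowded precompact groups.

The proof of Lemma \ref{thelemma} needs more and more independent directions at smaller and smaller scales. Euclidean spaces do not have them, so we ask the following.

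\begin{ques}
Is there, in ZFC, a \CDH{} Bernstein subgroup of $\mathbb{R}$, or a \CDH{} Bernstein subset of $\mathbb{R}^2$?
\end{ques}

Finally, we have not decided whether the compact Hausdorff example of \cite{hg} can be obtained in ZFC. That space is built by splitting points of the Cantor set, and its homeomorphisms have to move the two halves of a split point apart. Such maps are not of the form identity plus a contraction, so our argument does not apply to them.

\end{document}
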